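\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{as}{Assumption}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Exact tail asymptotics for the maximum of a branching random walk with stretched exponential steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_n$ be the largest position in generation $n$ of a supercritical branching random walk whose steps have stretched exponential tails of index $r\in(0,1)$. Dyszewski, Gantert and H\"ofelsauer found the exponential decay rates of the tails of $M_n$ on the scale $n^{1/r}$. Under the same hypotheses we determine the probabilities of $\{M_n>y\}$ and $\{M_n\le y\}$, given survival, up to a factor $1+o(1)$ and uniformly in $y\in\R$. The results hold for every $r\in(0,1)$, in the Schr\"oder case and in the B\"ottcher case. They give the prefactors in the large deviation principle, and they also cover all moderate deviations and all deviations beyond the scale $n^{1/r}$.

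\medskip
\noindent \textbf{Keywords:} branching random walk, precise large deviations, moderate deviations, stretched exponential random variables

\smallskip
\noindent \textbf{AMS subject classification:} 60F10, 60J80, 60G50.
\end{abstract}

\section{Introduction}

We consider a branching random walk on the real line. Its genealogy is a supercritical Galton-Watson tree, the ancestor sits at the origin, and every other particle is displaced from its parent by an independent copy of a centred random variable $X$. Our subject is the law of the largest position $M_n$ in generation $n$ when both tails of $X$ are stretched exponential with index $r\in(0,1)$.

In this setting $M_n$ is of order $n^{1/r}$, as shown by Gantert~\cite{G00}. Dyszewski, Gantert and H\"ofelsauer~\cite{DGH20} proved a large deviation principle for $M_n/n^{1/r}$, which identifies the tail probabilities up to factors $e^{o(n)}$. Convergence in law on the fluctuation scale $n^{1/r-1}$ was obtained in~\cite{DGH23} for $r\le 2/3$, and by Dyszewski and Gantert~\cite{DG22} for all $r$ and a wider class of steps. To our knowledge, no exact asymptotics were available outside this fluctuation window.

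Our main results, Theorems~\ref{thm:up}, \ref{thm:S} and~\ref{thm:B}, give both tails of $M_n$ up to a factor $1+o(1)$, uniformly on the whole real line, under the assumptions of~\cite{DGH20}. The formulas involve only the Galton-Watson process and the law of a single random walk. For steps with exponential moments, exact upper deviations are studied in~\cite{R93,L25,CL26}, and logarithmic lower deviations in~\cite{CH20}. Exact lower deviations for branching Brownian motion are found in~\cite{CHM20}. The all-time maximum of a subcritical process with stretched exponential steps is treated in~\cite{H26}.

Section~\ref{prel} fixes the assumptions and the notation. Section~\ref{sec:main} contains the results, and Section~\ref{sec:proofs} their proofs.

\section{Preliminaries}\label{prel}

We say that $A_n(y)\sim B_n(y)$ uniformly in $y$ if $\sup_y|A_n(y)/B_n(y)-1|\to0$ as $n\to\infty$. The letters $c,C$ denote positive constants which may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

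\subsection{Step size distribution}

Let $S_n=X_1+\dots+X_n$, where the $X_i$ are independent copies of $X$.

\begin{as}\label{as:RW}
We have $\E[X]=0$, and for some $r\in(0,1)$, $\lambda_\pm>0$ and slowly varying functions $a_\pm$,
\[
\P(X\ge x)=a_+(x)e^{-\lambda_+x^r},\qquad \P(X\le -x)=a_-(x)e^{-\lambda_-x^r},\qquad x\ge0 .
\]
\end{as}

No smoothness is required, and $X$ may be lattice. Put
\[
\pi_n(y)=\frac1n\,\P(S_n>y).
\]
If $r<2/3$, then $\pi_n(y)\sim\P(X>y)$ for $y\ge cn^{1/r}$, see~\cite{DDS08} or Lemma~\ref{lem:RW} below. For larger $r$ a Cram\'er-type correction appears, see~\cite{N69,DG22}. We shall not need its form.

\subsection{Branching mechanism}

Let $(Z_n)$ be a Galton-Watson process with $Z_0=1$, offspring law $(p(k))$, mean $m$ and extinction probability $q$. Write $f$ for the offspring generating function, $f_n$ for its $n$-th iterate, and $\P^*$ for $\P$ conditioned on survival.

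\begin{as}\label{as:BP}
We have $m>1$ and $\E[Z_1\log Z_1]<\infty$.
\end{as}

By the Kesten-Stigum theorem~\cite[Section I.10]{AN72}, $Z_n/m^n$ converges a.s.\ and in $L^1$ to a limit $W$ with $\P^*(W>0)=1$. Set
\[
\varphi(s)=\E^*\bigl[e^{-sW}\bigr],\qquad \upsilon=\sum_{i\ge0}m^{-i}\,\P(Z_i>0).
\]

\subsubsection{Schr\"oder case: $p(0)+p(1)>0$}

Put $\gamma=f'(q)\in(0,1)$, $\rho=-\log\gamma$ and $\beta=\rho/\log m$. Under $\P^*$ the particles with an infinite line of descent form a Galton-Watson process with generating function
\[
f^*(s)=\frac{f(q+(1-q)s)-q}{1-q}\in[\gamma s,\gamma s+s^2],
\]
see~\cite[Section I.12]{AN72}. Let $T$ be the last generation containing only one such particle. Then $\P^*(T=k)=(1-\gamma)\gamma^k$ for $k\ge0$, and $m^TW$ is independent of $T$. Since $\varphi(ms)=f^*(\varphi(s))$ and $\varphi(s)\to0$ as $s\to\infty$, we have for $d\ge0$
\begin{equation}\label{eq:phi}
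\varphi(m^d)\asymp\gamma^d,\qquad \psi(m^d):=\E^*\bigl[e^{-m^dW};\,T=0\bigr]\le\varphi(m^{d-1})^2\le C\gamma^{2d}.
\end{equation}

\subsubsection{B\"ottcher case: $p(0)+p(1)=0$}

Here $\P^*=\P$ and $k^*=\min\{k:p(k)>0\}\ge2$. From $2\le sf'(s)/f(s)\le m$ we get
\begin{equation}\label{eq:fB}
a^mf(s)\le f(as)\le a^2f(s),\qquad a,s\in[0,1].
\end{equation}

\subsection{Branching random walk}

The edges of the tree carry independent copies of $X$, independent of the tree. The position of a particle is the sum of the steps along its ancestral line, and $M_n$ is the largest position in generation $n$, with $\max\emptyset=-\infty$. Let $\alpha=(\log m/\lambda_+)^{1/r}$.

The rate function of $M_n/n^{1/r}$ found in~\cite{DGH20} is $\lambda_+x^r-\log m$ for $x\ge\alpha$. For $x<\alpha$ it is $k^*\lambda_-(\alpha-x)^r$ in the B\"ottcher case, and in the Schr\"oder case it is the minimum of
\begin{equation}\label{eq:h}
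h(t)=\rho t+\lambda_-\bigl(\alpha(1-t)^{1/r}-x\bigr)^r,\qquad 0\le t\le t_x:=1-(x^+/\alpha)^r .
\end{equation}
To go beyond the logarithmic scale, define for large $n$
\[
\mu_n(y)=\upsilon m^n\pi_n(y),\qquad b_n=\inf\{y:\mu_n(y)\le1\},\qquad \sigma_n=\frac{\alpha^{1-r}}{\lambda_+r}\,n^{1/r-1}.
\]
We check after Lemma~\ref{lem:RW} that
\begin{equation}\label{eq:bn}
b_n\sim\alpha n^{1/r},\qquad \mu_n(b_n+t\sigma_n)\to e^{-t}\quad(t\in\R),\qquad b_{n+1}-b_n\sim\sigma_n\log m .
\end{equation}
For $r<2/3$ one has explicitly $b_n=\alpha n^{1/r}+\sigma_n\bigl(\log(\upsilon a_+(n^{1/r}))+o(1)\bigr)$.

Let $b\colon\R\to[0,\infty)$ vanish on $(-\infty,0]$, satisfy $b(n)=b_n$ for integers $n\ge n_0$, and be linear on $[0,n_0]$ and between consecutive integers. Here $n_0$ is any integer so large that all slopes of $b$ on $(0,\infty)$ are at least $2\E|X|$. Let $J$ be the inverse of $b$ on $[0,\infty)$, and put $J=0$ on $(-\infty,0)$.

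\section{Main results}\label{sec:main}

Assumptions~\ref{as:RW} and~\ref{as:BP} are in force from now on.

\begin{theorem}[Upper tail]\label{thm:up}
Uniformly in $y\in\R$,
\[
\P^*(M_n>y)\sim 1-\E^*\bigl[e^{-W\mu_n(y)}\bigr].
\]
In particular, if $(y-b_n)/\sigma_n\to\infty$, for instance if $y=xn^{1/r}$ with $x>\alpha$, then
\[
\P^*(M_n>y)\sim\frac{\upsilon}{1-q}\,\frac{m^n}{n}\,\P(S_n>y).
\]
\end{theorem}

Let $\ee$ be a standard exponential variable, and take $\ee$, the walk $S$ and the tree to be independent.

\begin{theorem}[Lower tail, Schr\"oder case]\label{thm:S}
Suppose that $p(0)+p(1)>0$ and let $\xi=\log_m(W/\ee)$. Uniformly in $y\in\R$,
\[
\P^*(M_n\le y)\sim\P^*\bigl(S_{T\wedge n}+b(n+\xi)\le y\bigr).
\]
\end{theorem}

\begin{theorem}[Lower tail, B\"ottcher case]\label{thm:B}
Suppose that $p(0)+p(1)=0$ and let $G_n(z)=\one_{\{z\ge0\}}\,\E\bigl[e^{-\upsilon Z_n\pi_n(z)}\bigr]$. Uniformly in $y\in\R$,
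\[
\P(M_n\le y)\sim f\bigl(\E[G_{n-1}(y-X)]\bigr).
\]
\end{theorem}

On the scale of the large deviation principle the lower tails take simpler forms.

\begin{corollary}\label{cor}
Let $x<\alpha$, $y=xn^{1/r}$ and $\kappa=\frac{\lambda_-}{\lambda_+}(1-x/\alpha)^{r-1}$.
\begin{enumerate}[(1)]
\item In the B\"ottcher case,
\[
\P(M_n\le y)\sim p(k^*)\Bigl(\Gamma(1+\kappa)\,\E[W^{-\kappa}]\,\P(X\le y-b_{n-1})\Bigr)^{k^*}.
\]
\item In the Schr\"oder case, if $x\le0$ and $\kappa<\beta$, or if $x>0$ and $h(0)<h(t_x)$,
\[
\P^*(M_n\le y)\sim\Gamma(1+\kappa)\,\E^*[TW^{-\kappa}]\,\P(X\le y-b_n).
\]
\item In the Schr\"oder case, if $x<0$ and $\kappa\ge\beta$,
\[
\P^*(M_n\le y)\sim\Gamma(1+\beta)\,\E^*[W^{-\beta};\,T=0]\sum_{k=1}^n\gamma^k\,\P\bigl(S_k\le y-b(n-k)\bigr).
\]
\item In the Schr\"oder case, if $x>0$, $h(0)>h(t_x)$ and $r<2/3$,
\[
\P^*(M_n\le y)\sim\E^*\bigl[\exp\bigl(-\upsilon m^n\P(X>y)\,W\bigr)\bigr].
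\]
\end{enumerate}
\end{corollary}

For the parameters not listed, Theorem~\ref{thm:S} still gives the exact asymptotics, but we do not simplify the expression.

\begin{remark}
The proof of Corollary~\ref{cor} recovers the rate $\min h$ for every $x<\alpha$. For $x\ge0$ this is $\min\{\lambda_-(\alpha-x)^r,\rho t_x\}$, while for $x<0$ and $\kappa>\beta$ the minimum is attained in the interior. The closed form printed next to the variational formula in the arXiv version of~\cite{DGH20} should be amended accordingly.
\end{remark}

The formulas can be read as follows. A large maximum is caused by one long step, made within a few generations of time $n$. There are about $\upsilon m^nW$ edges available for it, whereas $Z_n$ independent walks would have $nm^nW$. So the two models, which share their upper rate function, differ by the factor $\upsilon/n$.

In the Schr\"oder case a small maximum is arranged during the first $T$ generations, when a single line of descent carries the process. This line contributes $S_T$. What follows behaves like a typical process whose clock is shifted by $\xi$. In case (2) the line is short and makes one long negative step. In case (3) with $\kappa>\beta$ it has length of order $n$ and also makes such a step. In case (4) its length alone suffices.

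In the B\"ottcher case only the steps of the first generation need to be kept. A negative step of length $\sigma_n$ costs $\exp(-cn^{1-r})$, so $G_n$ has to be accurate down to values $\exp(-n^{1-r+o(1)})$. For this reason we prove Theorem~\ref{thm:up} through an estimate with a polynomial error term.

\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary results}

Throughout, $n$ is large and
\[
\Delta=(\log n)^{3/r},\quad j=\lceil\log^2n\rceil,\quad D=j\Delta,\quad\theta=n^{1-1/r},\quad\eta=n^{r-1}(\log n)^{-3}.
\]
Note that $n^{o(1)}(\theta^2+1/n)=o(\eta)$. We write $O(n^{-\infty})$ for terms that are uniformly smaller than every power of $n$, and $A\approx B$ if $A/B=1+O(n^{-\infty})$.

A step is \emph{long} if its modulus exceeds $\Delta$. This has probability at most $e^{-c\log^3n}$. Let $\hat X$ be $X$ conditioned not to be long, let $\hat S$ be the corresponding walk, and set
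\[
Ku(z)=\E[u(z-X)],\qquad\hat Ku(z)=\E[u(z-\hat X)].
\]
The first lemma is a form of the classical principle of one big jump.

\begin{lemma}\label{lem:RW}
Fix $c_0>0$. The following hold uniformly in $1\le k\le n$ and $z\ge c_0n^{1/r}$.
\begin{enumerate}[(a)]
\item $\log\pi_k(z)\sim-\lambda_+z^r$.
\item $\pi_k(z-t)\le C\exp(Cz^{r-1}t)\,\pi_k(z)$ for all $t\ge0$, and $\pi_k(z-t)\sim\exp(\lambda_+rz^{r-1}t)\,\pi_k(z)$ for $|t|=O(z^{1-r})$.
\item $\pi_k(z)\approx\hat K^i\pi_{k-i}(z)$ for $0\le i<k$. In particular $\pi_{k+1}(z)\sim\pi_k(z)$.
\item If $r<2/3$, then $\pi_k(z)\sim\pi_1(z)$.
\end{enumerate}
The analogous statements hold for $\P(S_k\le-z)/k$, with $\lambda_-$ in place of $\lambda_+$.
\end{lemma}

\begin{proof}
Let $Y_i=\lambda_+((X_i-B)^+)^r+\lambda_-((-X_i-B)^+)^r$. Given $\eps>0$, choose $B$ so that $\E[e^{(1-\eps)Y_1}]\le e^\eps$. Then
\begin{equation}\label{eq:cheb}
\P(Y_1+\dots+Y_k\ge s)\le e^{\eps k-(1-\eps)s},\qquad\text{and}\qquad k\le(z/c_0)^r .
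\end{equation}
On $\{S_k>z\}$ the numbers $x_i=(X_i-B)^+/z$ satisfy $\sum x_i\ge1-o(1)$, hence $\sum x_i^r\ge1-o(1)$. So~\eqref{eq:cheb} gives the upper bound in (a). The lower bound follows from $\P(S_k>z)\ge\pi_1(z)\P(S_{k-1}\ge0)\ge c\pi_1(z)$.

Fix $\delta'>0$. For small $\eps$, the event $\sum Y_i\ge(1+\delta')\lambda_+z^r$ has probability at most $e^{-cz^r}\P(S_k>z)$. If it fails and $S_k>z$, then
\[
\max_i x_i^{1-r}\ge\frac{\sum x_i}{\sum x_i^r}\ge\frac{1-o(1)}{1+\delta'} .
\]
The $Y_i$ of the other steps then sum to at most $C\delta'z^r$, so the moduli of these steps sum to at most $kB+(C\delta')^{1/r}z$. By exchangeability, for each fixed $\delta\in(0,1/4]$,
\begin{equation}\label{eq:jump}
\pi_k(z)\approx\P\Bigl(S_k>z,\ \sum_{i<k}|X_i|\le\ell\Bigr)\qquad\text{uniformly in }\delta z\le\ell\le z/2 .
\end{equation}
Here we used that the $k$ events obtained by omitting different indices from the sum are disjoint when $\ell\le z/2$.

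For $|t|\le z/2$, apply~\eqref{eq:jump} at $z$ and at $z-t$, both with $\ell=\delta z$, and condition on $X_1,\dots,X_{k-1}$. Up to a factor $1+o(1)$, the ratio $\pi_k(z-t)/\pi_k(z)$ lies between the infimum and the supremum of $\pi_1(x-t)/\pi_1(x)$ over $|x-z|\le\delta z$. Since $\delta$ is arbitrary, (b) follows from Assumption~\ref{as:RW}. For $t>z/2$ the inequality in (b) follows from (a).

By~\eqref{eq:jump}, the quantity $\E[\pi_k(z-X);|X|\le\delta z]$ lies, up to $\approx$, between the right hand sides of~\eqref{eq:jump} for $k+1$ with $\ell=\delta z$ and with $\ell=2\delta z$. Hence it is $\approx\pi_{k+1}(z)$. By (b), the range $\Delta<|X|\le\delta z$ contributes at most
\[
C\pi_k(z)\,\E\bigl[\exp(C\delta^{1-r}|X|^r);\,|X|>\Delta\bigr]=O(n^{-\infty})\,\pi_k(z)
\]
if $\delta$ is small. As $\hat K\pi_k(z)\sim\pi_k(z)$ by (b), we get $\pi_{k+1}(z)\approx\hat K\pi_k(z)$. This can be iterated because $n\Delta=o(n^{1/r})$, which proves (c).

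If $r<2/3$, then $n\theta^2\Delta^2\to0$. Since $\E[\hat X]=O(n^{-\infty})$, Hoeffding's inequality gives $\E[e^{C\theta|\hat S_{k-1}|}]\to1$, and (d) follows from (b) and (c). For the last assertion consider $-X$; by (b), strict and weak inequalities give equivalent probabilities.
\end{proof}

Part (a) gives $b_n\sim\alpha n^{1/r}$. Since $\mu_n(b_n)\le1<\mu_n(b_n-1)$, part (b) gives the second claim in~\eqref{eq:bn}. The third then follows from $\mu_{n+1}\sim m\mu_n$.

We record two more consequences, for $y\ge c_0n^{1/r}$. By (b) and (c), as $\theta\Delta\to0$,
\begin{equation}\label{eq:geom}
\mu_{n-i}(z)\le Cm^{-i/2}\mu_n(y)\qquad\text{for }0\le i<n,\ |z-y|\le i\Delta .
\end{equation}
Further, the event that $S_k>y$ with exactly one long step has probability $k\P(|X|\le\Delta)^{k-1}\hat K^{k-1}\pi_1(y)$, which is $\approx\P(S_k>y)$. Hence for $k\le n$,
\begin{equation}\label{eq:two}
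\P(S_k>y,\text{ at least two steps are long})=O(n^{-\infty})\,\pi_k(y).
\end{equation}

The next lemma compensates for the possible roughness of $a_+$. It uses band-limited test functions, as in the proofs of local limit theorems~\cite{S65}.

\begin{lemma}\label{lem:smooth}
Let $L_1\le L_2=n^{o(1)}$ with $L_1\to\infty$. Uniformly in $1\le k\le n$ and $z\ge c_0n^{1/r}$,
\begin{align}
\pi_k(z-L_1)-\pi_k(z)&\le n^{o(1)}\bigl(\theta+k^{-1/2}\bigr)\pi_k(z),\label{eq:sm1}\\
\pi_n(z-L_1)-\pi_n(z)&\le C\frac{L_1}{L_2}\bigl(\pi_n(z)-\pi_n(z+L_2)\bigr)+\eta\,\pi_n(z).\label{eq:sm2}
\end{align}
\end{lemma}

\begin{proof}
We first show that for all $N\ge1$ and $w\in\R$,
\begin{equation}\label{eq:free}
\P(-L_1<S_N-w\le0)\le\min\Bigl\{\frac{CL_1}{\sqrt N},\ C\frac{L_1}{L_2}\P(0<S_N-w\le L_2)+\frac{CL_1L_2}{N}\Bigr\}.
\end{equation}
With $\operatorname{sinc}x=\sin x/x$, let $\chi_+(x)=4\operatorname{sinc}^4x$ and $\chi_-(x)=x(1-x)\operatorname{sinc}^6(B(x-\frac12))$, where $B$ is so large that $\int\chi_->0$. Then $\chi_+\ge\one_{(-1,0]}$ and $\chi_-\le\one_{(0,1]}$. Both functions are $O(|x|^{-4})$ and have compactly supported Fourier transforms. Since $|\E[e^{itX}]|\le e^{-ct^2}$ near $0$, Fourier inversion applied to $\chi_+(\cdot/L_1)$ gives the first bound. The function
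\[
\chi(x)=\chi_+(x/L_1)-\frac{\int\chi_+}{\int\chi_-}\,\frac{L_1}{L_2}\,\chi_-(x/L_2)
\]
has integral $0$, and $\int|x\chi(x)|\,dx\le CL_1L_2$. Its Fourier transform is thus bounded by $CL_1L_2|t|$, and it is supported in $|t|\le C/L_1$. Hence $|\E[\chi(S_N-w)]|\le CL_1L_2/N$, which gives the second bound.

For $k=1$, \eqref{eq:sm1} follows from Lemma~\ref{lem:RW}(b). For $k\ge2$ let $N=\min\{k-1,\lfloor\theta^{-2}\Delta^{-4}\rfloor\}$, and let $\nu$ be the measure with tail function $\pi_{k-N}$. By Lemma~\ref{lem:RW}(c), for $|z'-z|\le L_2$,
\[
\pi_k(z')\approx\E[\pi_{k-N}(z'-\hat S_N)]=\int\P(x+\hat S_N>z')\,\nu(dx).
\]
Hoeffding's inequality gives $\P(\theta|\hat S_N|>s)\le2e^{-cs^2\Delta^2}$ for $s\ge1$. Together with Lemma~\ref{lem:RW}(b), this shows that $\pi_{k-N}(z-2/\theta)\le C\pi_k(z)$. It also shows that the range $x\le z-2/\theta$ contributes at most $C\pi_k(z)\E[e^{C\theta\hat S_N};\theta\hat S_N>1]=O(n^{-\infty})\pi_k(z)$. The laws of $\hat S_N$ and $S_N$ are at total variation distance $O(n^{-\infty})$, so
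\[
\pi_k(z')=\int_{x>z-2/\theta}\P(x+S_N>z')\,\nu(dx)+O(n^{-\infty})\,\pi_k(z).
\]
The domain of integration has $\nu$-mass at most $C\pi_k(z)$. Integrating~\eqref{eq:free} with $w=z-x$ proves both claims.
\end{proof}

Let $g(s)=1-f(1-s)$. Its iterates $g_i(s)=1-f_i(1-s)$ are increasing and concave, $g_i(s)\le m^is$, and $|g_i''|$ is nonincreasing.

\begin{lemma}\label{lem:g}
For $s\in(0,1]$ and $i\ge0$,
\[
0\le ms-g(s)\le\frac{Cs}{\log(e/s)},\qquad s^2|g_i''(s)|\le\frac{Cg_i(s)}{\log(e/g_i(s))}.
\]
\end{lemma}

\begin{proof}
We have $m-g(s)/s\le\E[Z_1\min\{1,sZ_1\}]\le m\sqrt s+\E[Z_1;Z_1>s^{-1/2}]$, and Assumption~\ref{as:BP} gives the first claim. Since $g_i(s)\ge g_i(g(s/m))=g(g_i(s/m))$,
\[
cs^2|g_i''(s)|\le\int_0^s\bigl(g_i'(t/m)-g_i'(t)\bigr)dt=mg_i(s/m)-g_i(s)\le mg_i(s/m)-g(g_i(s/m)).
\]
Now apply the first claim at the point $g_i(s/m)\le g_i(s)$.
\end{proof}

\subsection{Main steps}

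We begin with the upper tail, on which both lower tail theorems rest.

\subsection*{Upper tail}

Let $u_n(y)=\P(M_n>y)$, so that $u_{n+1}=g(Ku_n)$. Put
\[
V_n(s)=1-\E[e^{-\upsilon sZ_n}]=g_n(1-e^{-\upsilon s}).
\]

\begin{proposition}\label{prop}
Fix $C_0>0$. For large $n$ and all $y$ with $\mu_n(y)\le C_0$,
\[
V_n\bigl((1-\eta)\pi_n(y+2D)\bigr)\le u_n(y)\le V_n\bigl((1+\eta)\pi_n(y-2D)\bigr).
\]
\end{proposition}

\begin{proof}
If $m^ns=O(1)$, then $V_n(s)\asymp sV_n'(s)\asymp m^ns$, because $Z_n/m^n\to W$ in $L^1$. It is therefore enough to prove
\begin{equation}\label{eq:goal}
(1-o(\eta))V_n(\pi_n(y+2D))\le u_n(y)\le(1+o(\eta))V_n(\pi_n(y-2D)).
\end{equation}
We have $y\ge\frac\alpha2n^{1/r}$, and all points $z$ below satisfy $|z-y|\le n\Delta$. So Lemma~\ref{lem:RW} applies, and all tails $\pi_k$ that occur are at most $e^{-cn}$. By Lemma~\ref{lem:g},
\begin{equation}\label{eq:lin}
g_j(s)=(1-O(j/n))\,m^js,\qquad V_j(s)=(1-O(j/n))\,\upsilon m^js\qquad\text{for }s\le e^{-cn}.
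\end{equation}

\textbf{Step (1)}: the last $j$ generations. We claim that
\begin{equation}\label{eq:start}
(1-o(\eta))\,\upsilon m^j\pi_1(z+D)\le u_j(z)\le(1+o(\eta))\,\upsilon m^j\pi_1(z-D).
\end{equation}
As in Durrett~\cite{D83}, let $N$ be the number of edges lying on the ancestral lines of generation $j$. Then $N\le jZ_j$ and $\E[N]=\sum_{i=1}^jm^i\P(Z_{j-i}>0)\approx\upsilon m^j$. If $M_j>z$, then either one of these edges carries a step larger than $z-D$, or some particle above $z$ has made two long steps. The first moment bound and~\eqref{eq:two} give the upper estimate.

Let $s=\pi_1(z+D)$. Given the tree, order the $N$ edges and condition on the first one whose step exceeds $z+D$. Along a fixed ancestral line through this edge, all other steps are at least $-\Delta$ with conditional probability $1-O(n^{-\infty})$. Thus $u_j(z)\ge(1-O(n^{-\infty}))\E[1-(1-s)^N]$. The sequence $l\mapsto sl-1+(1-s)^l$ is nondecreasing, so by~\eqref{eq:lin}
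\[
s\E[N]-\E[1-(1-s)^N]\le sjm^j-g_j\bigl(1-(1-s)^j\bigr)=O(j^2/n)\,m^js .
\]
This proves~\eqref{eq:start}.

\textbf{Step (2)}: the upper bound. By~\eqref{eq:two}, particles of generation $n$ above $y$ with two long steps contribute $O(n^{-\infty})\mu_n(y)$. Suppose a particle above $y$ has its only long step in generation $n-i$. Then its ancestor in that generation is above $y-i\Delta$, and only the last step of this ancestor is long. By~\eqref{eq:geom}, the expected number of such ancestors is at most
\[
m^{n-i}\hat K^{n-i-1}\pi_1(y-i\Delta)\le Cm^{-i/2}\mu_n(y).
\]
The sum over $j\le i<n$ is again $O(n^{-\infty})\mu_n(y)$.

There remain the particles without a long step in the first $n-j$ generations. Discarding long steps replaces $K$ by $\P(|X|\le\Delta)\hat K$ in the recursion. By induction and Jensen's inequality, one of these particles exceeds $y$ with probability at most $g_{n-j}(\hat K^{n-j}u_j(y))$. By~\eqref{eq:start}, Lemma~\ref{lem:RW}(c) and~\eqref{eq:lin},
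\[
\hat K^{n-j}u_j(y)\le(1+o(\eta))\,\upsilon m^j\hat K^{n-1}\pi_1(y-2D)\le(1+o(\eta))\,V_j(\pi_n(y-2D)).
\]
Since $g_{n-j}$ is concave and $g_{n-j}\circ V_j=V_n$, the upper bound in~\eqref{eq:goal} follows.

\textbf{Step (3)}: the lower bound. We estimate the loss in Jensen's inequality. Let $w_0(z)$ be the left hand side of~\eqref{eq:start}, with a factor $1-o(\eta)$ not depending on $z$, and let $w_i=\hat K^iw_0$. Take $0\le i<n-j$ and $|z-y|\le(n-j-i-1)\Delta$.

The random variable $w_i(z-\hat X)$ has mean $w=w_{i+1}(z)$. By Lemma~\ref{lem:RW} and~\eqref{eq:sm1}, it is at least $w/2$ and differs from $w$ by at most $n^{o(1)}(\theta+(i+1)^{-1/2})w$. Moreover, by~\eqref{eq:geom},
\[
g_i(w)\le m^iw\le C\mu_{i+j}(z)\le Cm^{-(n-j-i)/2}.
\]
So Lemma~\ref{lem:g} gives $w^2|g_i''(w/2)|\le Cg_i(w)/(n-j-i)$. Taylor's formula yields
\[
\hat K(g_i\circ w_i)(z)\ge(1-\eps_i)\,g_i(w_{i+1}(z)),\qquad\eps_i=n^{o(1)}\,\frac{\theta^2+(i+1)^{-1}}{n-j-i}.
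\]
Here $\sum_i\eps_i\le n^{o(1)}(\theta^2+1/n)=o(\eta)$. We have $u_{k+1}\ge g(\P(|X|\le\Delta)\hat Ku_k)$, and $g(as)\ge ag(s)$ for $a\in[0,1]$. By induction on $i$,
\[
u_{j+i}(z)\ge\P(|X|\le\Delta)^i\prod_{l<i}(1-\eps_l)\cdot g_i(w_i(z))\qquad\text{for }|z-y|\le(n-j-i)\Delta .
\]
Take $i=n-j$. As in Step (2), $w_{n-j}(y)\ge(1-o(\eta))V_j(\pi_n(y+2D))$, and~\eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
Suppose first that $\mu_n(y)\le C_0$. Then $\pi_n(y\pm2D)\sim\pi_n(y)$. Proposition~\ref{prop} and the $L^1$ convergence of $Z_n/m^n$ give
\[
u_n(y)\sim\E[1-e^{-W\mu_n(y)}]=(1-q)\bigl(1-\varphi(\mu_n(y))\bigr)\asymp\mu_n(y).
\]
The event of extinction contributes at most $\E[Z_nq^{Z_n}]\P(S_n>y)\le Cn\pi_n(y)=o(\mu_n(y))$. By~\eqref{eq:bn}, this proves the claim uniformly in $y\ge b_n-t\sigma_n$, for each fixed $t$. For smaller $y$ both sides lie in $[1-\varphi(e^t)-o(1),1]$ by monotonicity. Let $t\to\infty$. The second statement follows from $\E^*[W]=1/(1-q)$.
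\end{proof}

\subsection*{Lower tail, Schr\"oder case}

Write $F_n(y)=\P^*(M_n\le y)$ and $\tilde F_n(y)=\P^*(S_{T\wedge n}+b(n+\xi)\le y)$. Decomposing at the first branching time is the approach taken in~\cite{DS17,CHM20} for branching Brownian motion. We implement it through a Feynman-Kac comparison in the spirit of Bramson~\cite{B83}, which does not require locating the optimal strategy.

\begin{lemma}\label{lem:shift}
Fix $i\in\N$ and $a\ge0$. For large $n$ and all $y\in\R$,
\[
\P(S_n\le y)\le24\,\P(S_{n-i}\le y-a).
\]
\end{lemma}

\begin{proof}
Choose $l>i$ with $\P(S_l\ge0)\ge1/3$ and $\P(S_{l-i}\le-a)\ge1/3$, and form $\lfloor n/l\rfloor$ disjoint blocks of $l$ steps. With probability at least $1-e^{-cn}$, a quarter or more of the blocks have a nonnegative sum. If $\P(S_n\le y)\ge2e^{-cn}$, exchangeability therefore gives
\[
\tfrac18\P(S_n\le y)\le\P(S_n\le y,\ S_n-S_{n-l}\ge0)\le\P(S_{n-l}\le y)\le3\P(S_{n-i}\le y-a).
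\]
Otherwise $y\le-c_0n^{1/r}$ for some $c_0>0$, and the two probabilities in the statement are equivalent by Lemma~\ref{lem:RW}.
\end{proof}

Call a sequence $(U_n)_{n\ge1}$ of strictly positive distribution functions \emph{admissible} if, for some constants $c,C,A_0$,
\begin{enumerate}[(S1)]
\item $U_n(b(n+t))\to\varphi(m^{-t})$ for all $t\in\R$;
\item $\bigl|U_n(z)/(\gamma KU_{n-1}(z))-1\bigr|\le Cd^{-2}$ whenever $d:=n-J(z)\ge A_0$;
\item $U_n(z)\le C\P(S_n\le z)$ for all $n$ and $z$;
\item $U_n\ge c\gamma^{n-i}K^{n-i}U_i$ for $1\le i\le n$.
\end{enumerate}

\begin{lemma}\label{lem:comp}
If $(U_n)$ and $(U_n')$ are admissible, then $U_n(y)\sim U_n'(y)$ uniformly in $y\in\R$.
\end{lemma}

\begin{proof}
By (S4) and (S1), $U_n(y)\ge c\gamma^{n-i}\P(S_{n-i}\le y-b(i))$ for every large fixed $i$, with $c$ independent of $i$. Lemma~\ref{lem:shift}, followed by $i\to\infty$, shows that
\begin{equation}\label{eq:bdry}
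\sup_y\frac{\gamma^n\,\P(S_n\le y)}{U_n(y)}\to0 .
\end{equation}
Fix large integers $n_1>A\ge A_0$. For $n>n_1$ put
\[
Y_k=y-S_k,\qquad d_k=n-k-J(Y_k),\qquad\tau=\min\{k:d_k<A\}\wedge(n-n_1).
\]
Let $\Q$ be the law under which, for $k<n-n_1$, the step $X_{k+1}$ has conditional distribution
\[
\frac{U_{n-k-1}(Y_k-x)}{KU_{n-k-1}(Y_k)}\,\P(X\in dx)
\]
given the past. Up to time $\tau$, the density of $\Q$ with respect to $\P$ is
\[
\frac{\gamma^\tau U_{n-\tau}(Y_\tau)}{U_n(y)}\,\Pi,\qquad\text{where }\Pi=\prod_{k<\tau}\frac{U_{n-k}(Y_k)}{\gamma KU_{n-k-1}(Y_k)} .
\]
Define $\Pi'$ in the same way from $U'$. The corresponding density also has mean one, so
\begin{equation}\label{eq:FK}
\frac{U_n'(y)}{U_n(y)}=\E_\Q\Bigl[\frac{U'_{n-\tau}(Y_\tau)}{U_{n-\tau}(Y_\tau)}\cdot\frac{\Pi'}{\Pi}\Bigr].
\end{equation}

The weight defining $\Q$ is nonincreasing in $x$. Hence, by quantile coupling, $X_{k+1}\le X'_{k+1}$ for a copy $X'_{k+1}$ of $X$ that is independent of the past. By our choice of $n_0$,
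\[
d_{k+1}-d_k\le-1+\frac{(X'_{k+1})^+}{2\E|X|}.
\]
The right hand sides are iid with negative mean and finite fourth moment, so the sum of $l$ of them exceeds $-1$ with probability $O(l^{-2})$. Applying this from the first visit on, we see that the expected number of visits of $(d_k)$ to any unit interval is bounded by a constant. By (S2),
\[
\E_\Q\bigl[|\log\Pi|+|\log\Pi'|\bigr]\le C\,\E_\Q\Bigl[\sum_{k<\tau}d_k^{-2}\Bigr]\le C/A .
\]
Thus $|\log\Pi|+|\log\Pi'|\le A^{-1/2}$ with $\Q$-probability at least $1-CA^{-1/2}$. By (S3) and~\eqref{eq:bdry}, uniformly in $y$,
\[
\Q(\tau=n-n_1,\ \Pi\le2)\le\frac{2\gamma^{n-n_1}K^{n-n_1}U_{n_1}(y)}{U_n(y)}\le\frac{C\gamma^{n-n_1}\P(S_n\le y)}{U_n(y)}\to0 .
\]
On $\{\tau<n-n_1\}$ we have $Y_\tau>b(n-\tau-A)$. So~\eqref{eq:FK} gives
\[
\liminf_{n\to\infty}\inf_y\frac{U_n'(y)}{U_n(y)}\ge(1-CA^{-1/2})\,e^{-A^{-1/2}}\inf_{i>n_1}\ \inf_{t\ge-A}\frac{U_i'(b(i+t))}{U_i(b(i+t))}.
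\]
The limit in (S1) is a continuous, strictly positive distribution function, so the convergence there is uniform in $t$. The double infimum therefore tends to $1$ as $n_1\to\infty$. Let $A\to\infty$, and then exchange $U$ and $U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
By Lemma~\ref{lem:comp} it suffices to show that $(F_n)$ and $(\tilde F_n)$ are admissible. Both are strictly positive because $X$ is unbounded below.

\textbf{Step (1)}: the sequence $(F_n)$. Theorem~\ref{thm:up} and~\eqref{eq:bn} give (S1). Looking at a single particle gives (S3). Let $q_n(z)=\P(X+M_n\le z,\text{ extinction})\in[f_n(0),q]$, with $X$ independent of the process. Branching at the root gives
\[
(1-q)F_{n+1}(z)=f\bigl(q_n(z)+(1-q)KF_n(z)\bigr)-f(q_n(z)).
\]
By convexity,
\begin{equation}\label{eq:rec}
f'(f_n(0))\,KF_n\le F_{n+1}\le f^*(KF_n)\le\gamma KF_n+(KF_n)^2 .
\end{equation}
For $n\ge1$ the factor $f'(f_n(0))$ is positive. It equals $\gamma(1-O(\gamma^n))$, because $q-f_n(0)\le\gamma^n$. This proves (S4) and, since $d\le n$, the lower half of (S2). It also shows that $KF_{n-1}\le CF_n$ for $n\ge2$. For the upper half of (S2) it thus remains to prove $F_n(z)\le Cd^{-2}$.

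If $d\ge A>0$, then $n\ge A$ and $z\le b(n-A)$. So by (S1) we can fix $A$ such that $d\ge A$ implies $KF_{n-1}(z)\le(1-\gamma)/2$. In that case~\eqref{eq:rec} gives $F_n(z)\le\gamma_1KF_{n-1}(z)$ with $\gamma_1=(1+\gamma)/2$. Iterating, $F_n(z)\le\E[\gamma_1^\tau]$, where $\tau=\min\{k:n-k-J(z-S_k)<A\}$. Since $J$ is Lipschitz, Doob's $L^4$ inequality gives, for $d\ge3A$,
\[
F_n(z)\le\gamma_1^{d/3}+\P\Bigl(\max_{k\le d/3}|S_k|>cd\Bigr)\le Cd^{-2}.
\]

\textbf{Step (2)}: the sequence $(\tilde F_n)$. We have $\P^*(\xi\le t)=\varphi(m^{-t})$, the variables $S_{T\wedge n}$ are tight, and the slopes of $b$ tend to infinity. This gives (S1). Since $b\ge0$ and $\inf_k\P(S_k\le0)>0$, we get (S3). Given $T\ge1$, the pair $(T-1,\xi+1)$ has the law of $(T,\xi)$. Hence, with $d=n-J(z)$,
\[
\tilde F_n(z)=\gamma K\tilde F_{n-1}(z)+\one_{\{z\ge0\}}\,\psi(m^d),
\]
which gives (S4). For $z\ge0$, restricting to $S_{T\wedge n}\le0$ shows that $\tilde F_n(z)\ge c\varphi(m^d)$. By~\eqref{eq:phi} the last term in the display is at most $C\gamma^d\tilde F_n(z)$, which gives (S2).
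\end{proof}

\subsection*{Lower tail, B\"ottcher case}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $F_n(y)=\P(M_n\le y)$ and $G=G_n$. Since $F_{n+1}=f(KF_n)$, by~\eqref{eq:fB} it suffices to prove that $KF_n(y)\sim KG(y)$ uniformly in $y$.

Subadditivity of $t\mapsto t^r$ and Potter's bounds~\cite[Theorem 1.5.6]{BGT87} give $\P(X\le w+t)\le C\exp(\frac54\lambda_-t^r)\P(X\le w)$ for $w\in\R$ and $t\ge0$. So for every distribution function $U$,
\begin{equation}\label{eq:long}
KU(y+t)\le C\exp\bigl(\tfrac54\lambda_-t^r\bigr)KU(y),\qquad y\in\R,\ t\ge0 .
\end{equation}
Put $\lambda=\frac32\lambda_-$, and let $Y\ge0$ be an independent variable with $\P(Y\ge t)=e^{-\lambda t^r}$.

\textbf{Step (1)}: removing the steps of $j$ generations. Let $H_i=f_i\circ F_{n-j}$ and $H=H_j$. We claim that
\begin{equation}\label{eq:FH}
(1-o(1))KH(y-D)\le KF_n(y)\le(1+o(1))KH(y+2D).
\end{equation}
Let $\zeta=(-X-\Delta)^+$ and $a=\max\{\E[e^{\lambda\zeta^r/2}],1/\P(X\le\Delta)\}$, so that $a=1+O(e^{-c\log^3n})$. Define $A_0=1$ and $A_{i+1}=(aA_i)^m$. Then $\log A_j\le Cm^j\log a\to0$. We show by induction that
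\begin{equation}\label{eq:ind}
A_i^{-1}H_i(z-i\Delta)\le F_{n-j+i}(z)\le A_i\sup_{t\ge0}e^{-\lambda t^r}H_i(z+i\Delta+t),\qquad z\in\R .
\end{equation}
The case $i=0$ is clear. For the lower bound, use $KU(z)\ge a^{-1}U(z-\Delta)$ and~\eqref{eq:fB}. For the upper bound, note that $-X\le\Delta+\zeta$ and $e^{-\lambda t^r}\le e^{\lambda\zeta^r/2}e^{-\lambda(t+\zeta)^r/2}$. Hence
\[
KF_{n-j+i}(z)\le aA_i\sup_{t\ge0}e^{-\lambda t^r/2}H_i(z+(i+1)\Delta+t).
\]
Divide by $aA_i$ and apply $f$. By~\eqref{eq:fB}, the factor $aA_i$ is raised at most to the power $m$, and the factor $e^{-\lambda t^r/2}$ is at least squared. This is~\eqref{eq:ind} for $i+1$.

For $i=j$ the supremum in~\eqref{eq:ind} is at most $\E[H(z+D+Y)]$. By~\eqref{eq:long},
\[
\E[KH(y+D+Y);Y>D]=o(1)KH(y+D),
\]
and~\eqref{eq:FH} follows.

\textbf{Step (2)}: comparison of $H$ and $G$. The function $\mathcal L(s)=-\log\E[e^{-\upsilon sZ_n}]$ is increasing and concave, with $\mathcal L(0)=0$. Put $\Lambda(z)=\mathcal L(\pi_n(z))$, so that $G=e^{-\Lambda}$ on $[0,\infty)$.

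Let $z\ge b_{n-j}$. We apply Proposition~\ref{prop} at time $n-j$. By Lemma~\ref{lem:RW}(c) we may replace $\pi_{n-j}$ by $\pi_n$, at the cost of a further shift by $D$ and a factor $1+O(n^{-\infty})$. Applying $f_j$ and using the concavity of $\mathcal L$, we obtain
\begin{equation}\label{eq:HG}
(1-2\eta)\Lambda(z+3D)\le-\log H(z)\le(1+2\eta)\Lambda(z-3D),\qquad\Lambda(z\pm3D)\sim\Lambda(z).
\end{equation}
Let $\Lambda_*=n^{1-r}\log^2n$, so that $\eta\Lambda_*\to0$. Call $z$ \emph{regular} if $z\ge b_{n-j}$ and $\Lambda(z)\le\Lambda_*$. Let $R(z)=\exp(-\lambda((b_n-z)^+)^r)=\P(b_n-Y\le z)$. We claim that
\begin{equation}\label{eq:irr}
G(z)+H(z)=o(R(z))\qquad\text{uniformly over non-regular }z .
\end{equation}
There are three ranges.
\begin{itemize}
\item If $z\ge b_{n-j}$, both terms are at most $e^{-\Lambda_*/2}$ by~\eqref{eq:HG}, while $(b_n-b_{n-j})^r\le C(j\sigma_n)^r=o(\Lambda_*)$.
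\item If $-n^{1/r}\le z<b_{n-j}$, then $R(z)\ge e^{-Cn}$. Both $F_{n-j}(z)$ and $f_{n-j}(e^{-\upsilon\pi_n(z)})$ are at most $\varphi(1)+o(1)$, since $\pi_n(b_{n-j})\sim\pi_{n-j}(b_{n-j})$. As $f_j(s)\le s^{2^j}$, both terms are at most $\exp(-c2^j)$.
\item If $z<-n^{1/r}$, then $G(z)=0$ and $H(z)\le\P(S_{n-j}\le z)^{2^j}\le\exp(-c2^j|z|^r)$, while $R(z)\ge e^{-C|z|^r}$.
\end{itemize}
This proves~\eqref{eq:irr}. Together with~\eqref{eq:HG} for regular $z$, it gives, uniformly in $z\in\R$,
\begin{equation}\label{eq:HG2}
(1-o(1))G(z-3D)-o(R(z))\le H(z)\le(1+o(1))G(z+3D)+o(R(z)).
\end{equation}
Moreover, by~\eqref{eq:long} and since $G(b_n)\to\varphi(1)>0$,
\begin{equation}\label{eq:KR}
KR(y)=\P(X\le y-b_n+Y)\le C\P(X\le y-b_n)\le CKG(y).
\end{equation}

\textbf{Step (3)}: removing the shifts. Let $L=D^{2/(1-r)}$, so that $DL^{r-1}=1/D$, and let $z$ be regular. Multiply~\eqref{eq:sm2}, with $L_1=D$ and $L_2=L$, by $\mathcal L'(\pi_n(z))$. By concavity,
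\[
\Lambda(z-D)-\Lambda(z)\le C\frac DL\bigl(\Lambda(z)-\Lambda(z+L)\bigr)+\eta\Lambda_* .
\]
If $\Lambda(z)-\Lambda(z+L)\le\lambda L^r$, the right hand side is $o(1)$. Otherwise $G(z)\le e^{-\lambda L^r}G(z+L)$. With~\eqref{eq:irr} we get, for all $z\in\R$,
\[
G(z)\le(1+o(1))G(z-D)+e^{-\lambda L^r}G(z+L)+o(R(z)).
\]
Apply $K$. By~\eqref{eq:long} and~\eqref{eq:KR}, the last two terms contribute $o(KG(y))$. Hence $KG(y-D)\sim KG(y)$ uniformly in $y$, and the same holds for any fixed multiple of $D$. Now~\eqref{eq:FH}, \eqref{eq:HG2} and~\eqref{eq:KR} give $KF_n(y)\sim KG(y)$.
\end{proof}

\subsection*{The large deviation scale}

\begin{proof}[Proof of Corollary~\ref{cor}]
\textbf{Case (1)}. Let $\zeta_n$ have distribution function $t\mapsto G_n(b_n+t\sigma_n)$. By~\eqref{eq:bn}, $\zeta_n$ converges in law to $\log(W/\ee)$. For $y=(x+o(1))n^{1/r}$, Lemma~\ref{lem:RW}(b) shows that
\[
\frac{\P(X\le y-b_n-t\sigma_n)}{\P(X\le y-b_n)}\to e^{-\kappa t}
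\]
locally uniformly in $t$, and that the ratio is at most $Ce^{Ct^-}$.

If $\mu_n(z)\ge1$, take $i=\lfloor\log_m\mu_n(z)\rfloor$. Then $G_n(z)\le f_{n-i}(e^{-\upsilon\pi_n(z)})^{2^i}\le\varphi(1)^{2^i}$, the last step by Jensen's inequality. Iterating Lemma~\ref{lem:RW}(b) on $[b_n/2,b_n]$, and using monotonicity below $b_n/2$, gives $\mu_n(b_n-t\sigma_n)\ge ce^{ct}$ for $0\le t\le b_n/\sigma_n$. Hence $\P(\zeta_n\le-t)\le C\exp(-ce^{ct})$ for all $t\ge0$. By uniform integrability,
\[
\frac{KG_n(y)}{\P(X\le y-b_n)}\to\E[(W/\ee)^{-\kappa}]=\Gamma(1+\kappa)\E[W^{-\kappa}].
\]
Use this at time $n-1$ in Theorem~\ref{thm:B}, together with $f(s)\sim p(k^*)s^{k^*}$ as $s\to0$.

\medskip
In the Schr\"oder case we first localize the event in Theorem~\ref{thm:S}. The variable $\xi'=\xi+T$ is independent of $T$, and $\P^*(\xi'\le-s)\le C\gamma^{2s}$ by~\eqref{eq:phi}. Let $I(v)=\lambda_+(v^+)^r+\lambda_-(v^-)^r$. By Lemma~\ref{lem:RW}(a), the triple $(T/n,(\xi')^-/n,S_{T\wedge n}/n^{1/r})$ obeys the large deviation upper bound with speed $n$ and good rate function $\rho t+2\rho s+I(v)$. On our event it satisfies
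\[
v+\alpha\bigl((1-t-s)^+\bigr)^{1/r}\le x+o(1).
\]
Under the limiting constraint the rate is minimal exactly when $s=0$, $t$ minimizes $h$ on $[0,t_x]$, and $v=x-\alpha(1-t)^{1/r}$. The choice $T=\lceil tn\rceil\vee1$, $\xi'\le0$, $S_T\le y-b(n-T)$ gives a matching lower bound. So $\frac1n\log\tilde F_n(y)\to-\min h$, and only arbitrarily small neighbourhoods of the minimizers contribute. Further,
\[
h'(t)=(\beta-\kappa(t))\log m,\qquad\text{where }\kappa(t)=\frac{\lambda_-}{\lambda_+}\Bigl(1-\frac{x}{\alpha(1-t)^{1/r}}\Bigr)^{r-1}.
\]
Thus $h$ is strictly convex for $x<0$, linear for $x=0$ and strictly concave for $x>0$.

\medskip
\textbf{Cases (2) and (3)}. Here $h$ has a unique minimizer $t_0<t_x$, and $\kappa_0:=\kappa(t_0)=\min\{\kappa,\beta\}$. In case (2), $t_0=0$ and $\kappa<\beta$. We restrict to $|T/n-t_0|\le\eps$ and $\xi'\ge-\eps n$; the value $T=0$ then contributes nothing. By Lemma~\ref{lem:RW}(b) and~\eqref{eq:bn}, uniformly in $1\le k\le n$, $|u/n-t_0|\le2\eps$ and bounded $s$,
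\begin{equation}\label{eq:ratio}
\frac{\P(S_k\le y-b(n-u+s))}{\P(S_k\le y-b(n-u))}=m^{-\kappa(u/n)s}+o(1).
\end{equation}
Take $u=k$ with $|k/n-t_0|\le\eps$. By iteration, the ratio is at most $Cm^{(\kappa_0+\eps')s^-}$ for all $s\ge-\eps n$, where $\eps'\to0$ as $\eps\to0$. Since $\kappa_0<2\beta$, we may integrate over $s=\xi'$ by dominated convergence. Letting $\eps\to0$ gives
\[
\tilde F_n(y)\sim(1-\gamma)\E^*[m^{-\kappa_0\xi'}]\sum_{k=1}^n\gamma^k\,\P(S_k\le y-b(n-k)),
\]
as the terms with $|k/n-t_0|>\eps$ are exponentially smaller than the sum. The constant in front equals $\Gamma(1+\kappa_0)\E^*[W^{-\kappa_0};T=0]$, which proves (3).

In case (2), by~\eqref{eq:ratio} and Lemma~\ref{lem:RW}(c), the $k$-th probability divided by $\P(X\le y-b_n)$ tends to $km^{\kappa k}$. For $k\le\eps n$ it is at most $Ckm^{(\kappa+\eps')k}$. Since $\gamma m^\kappa<1$ and $\E^*[W^{-\kappa};T=k]=(\gamma m^\kappa)^k\,\E^*[W^{-\kappa};T=0]$, dominated convergence proves (2).

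\medskip
\textbf{Case (4)}. The unique minimizer is $t_x$, where $v=0$. So we may restrict to $|S_{T\wedge n}|\le\eps n^{1/r}$, with $\eps\le x/2$. Given the tree and the walk, the event in Theorem~\ref{thm:S} then has probability $\exp(-Wm^{n-J(y-S_{T\wedge n})})$, and
\[
|J(y-S_{T\wedge n})-J(y)|\le C\zeta,\qquad\text{where }\zeta=\theta\min\Bigl\{\max_{k\le n}|S_k|,\ \eps n^{1/r}\Bigr\}.
\]
The variable $\zeta$ is independent of the tree. The map $d\mapsto\log\varphi(m^d)$ is Lipschitz, because $s|\varphi'(s)|\le C\varphi(s/m)\le C\varphi(s)$. Hence, with $C$ independent of $\eps$,
\[
\E[e^{-C\zeta};\zeta\le1]\le\frac{\tilde F_n(y)}{\varphi(m^{n-J(y)})}\le(1+o(1))\,\E[e^{C\zeta}].
\]
Since $n\theta^2\to0$, we have $\zeta\to0$ in probability. Fix $B>C$, and note that $B\theta|u|\le B\eps^{1-r}|u|^r$ for $|u|\le\eps n^{1/r}$. For small $\eps$ and $1\le s\le\eps n$, truncation at $s/\theta$ and the exponential maximal inequality therefore give
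\[
\P(\zeta\ge s)\le n\P(|X|>s/\theta)+2e^{-Bs}(1+O(\theta^2))^n=O(e^{-Bs}).
\]
So both bounds tend to $1$. Finally, $m^{-J(y)}\sim\upsilon\P(X>y)$ by~\eqref{eq:bn} and Lemma~\ref{lem:RW}(d).
\end{proof}

\end{document}
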